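# A short inductive proof of the baggy elimination tree theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Komarath and Narayanan proved that the coloured isomorphism polynomial of a connected graph $H$ has monotone formula complexity $\Theta(n^{\lambda_\Delta(H)})$ at product depth $\Delta$. Here $\lambda_\Delta(H)$ is the least cost of a baggy elimination tree of depth at most $\Delta$. Their lower bound builds a decomposition from each parse tree and then exchanges subtrees between parse trees. We replace this argument by one short induction that counts monomials. The same induction also determines the minimum number of leaves exactly.

## 1. The theorem

Throughout, $H=(V,E)$ is a connected simple graph with at least three vertices, and $n\ge 2$. A vertex is *pendant* if it has degree one in $H$.

**The polynomial.** For each $uv\in E$ and $a,b\in[n]$ there is a variable $x_{\{(u,a),(v,b)\}}$. We call it a variable *for* the edge $uv$, and say that it *mentions* $u$ and $v$. For $\phi:V\to[n]$ put
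$$x_{uv,\phi}=x_{\{(u,\phi(u)),(v,\phi(v))\}},\qquad x_\phi=\prod_{e\in E}x_{e,\phi}.$$
The *coloured isomorphism polynomial* is $P=\mathsf{ColIso}_{H,n}=\sum_\phi x_\phi$. It has $n^{|V|}$ monomials.

**Formulas.** A *monotone formula* is a rooted tree whose leaves are variables or non-negative constants, and whose other nodes are $+$ or $\times$ gates of any fan-in. Its *size* is its number of edges. Its *product depth* is the largest number of $\times$ gates on a root-to-leaf path. We write $L(F)$ for the number of leaves of $F$, and $\#F$ for the number of monomials of the polynomial it computes. Monomials are taken without their coefficients.

**Baggy forests.** A *baggy forest on* $U\subseteq V$ is a rooted forest whose nodes, called *bags*, are non-empty sets that partition $U$. The two ends of each edge of $H[U]$ must lie in one bag, or in two bags of which one is an ancestor of the other.

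- Its *cost* is the largest total size of the bags on a root-to-leaf path.
- Its *depth* is the largest number of bags on a root-to-leaf path, where the leaf is not counted if all its vertices are pendant in $H$.

The empty forest has cost and depth $0$. Let $\lambda_d(U)$ be the least cost of a baggy forest on $U$ of depth at most $d$, or $\infty$ if there is none.

Since $H$ is connected, every baggy forest on $V$ is a tree. These trees are exactly the *baggy elimination trees* of [KN], our depth is their *BET-depth*, and $\lambda_\Delta(V)$ is their $\lambda_\Delta(H)$.

**Theorem 1** (Komarath and Narayanan [KN]). *For every $\Delta\ge1$, the least size of a monotone formula of product depth at most $\Delta$ for $\mathsf{ColIso}_{H,n}$ lies between $n^{\lambda_\Delta(H)}$ and $2|E|\,n^{\lambda_\Delta(H)}$. In particular, it is $\Theta(n^{\lambda_\Delta(H)})$ for fixed $H$.*

## 2. Previous work and what is new

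Komarath, Pandey and Rahul [KPR] showed that at unbounded depth the exponent is the treedepth of $H$. Bhargav, Chen, Curticapean and Dwivedi [BCCD] treated bounded-depth circuits and bounded-length branching programs. Both papers use parse trees.

The only earlier proof of Theorem 1 that I know is the one in [KN], which adapts [KPR]. Its lower bound has five steps:

1. Choose a parse tree for each monomial.
2. Place each vertex of $H$ at the least common ancestor of the leaves that mention it.
3. Remove the empty bags, with a separate argument at the root, and check the depth.
4. Take the gate at the end of a costliest path. Show, by a three-case argument that exchanges subtrees between parse trees, that all monomials using this gate agree on the vertices of that path.
5. Charge monomials to gates and count.

**The new proof** replaces these steps by Lemma 2 below. It uses no parse trees, no exchange argument and no normal form for formulas. The idea is to carry along a single monomial $m$ by which the current subformula is multiplied, and to look at the vertices that $m$ does *not* mention. This vertex set does not change at a sum gate. At a product gate it splits just as a baggy tree splits at its root.

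The upper bound is the construction of [KN], included for completeness. Sections 3 and 4 together prove Theorem 1 and use no outside result.

Section 5 contains two supplements. The first transfers the theorem to homomorphism polynomials, a step for which [KN] cite [KPR]. The second sharpens Theorem 1 to an exact leaf count for every $n$, which is new as far as I know.

**Credit for the method.** Bounding the number of monomials of a monotone formula by induction goes back to Shamir and Snir [SS] and Snir [S]. Dörfler and Rogovskyy [DR] recently extended Snir's framework to bounded product depth and applied it to iterated matrix multiplication and the permanent. Studying a gate through the monomials that complete it is an idea of Jerrum and Snir [JS]. Measuring by density is in the spirit of Rossman's pathset bounds [R]. The contribution here is an induction hypothesis that makes this kind of counting give the tight bound for every $H$ and $\Delta$ in a few lines.

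## 3. The lower bound

We need one property of $\lambda$. Let $d\ge1$ and $U=S\sqcup U_1\sqcup\dots\sqcup U_r$, where parts may be empty and no edge meets two of the $U_i$. Then
$$\lambda_d(U)\le |S|+\max_i\lambda_{d-1}(U_i).\tag{1}$$
To see this, put optimal forests on the $U_i$ side by side and, if $S\neq\emptyset$, add $S$ as a new root above them.

Call a monomial $m$ a *context* for a formula $F$ if $F\ne0$ and every monomial of $mF$ is a monomial of $P$. Let $U(m)$ be the set of vertices that no variable of $m$ mentions. If $m$ divides $x_\phi$, then $m$ determines $\phi$ outside $U(m)$. Hence $mF$ has at most $n^{|U(m)|}$ monomials, and the *density*
$$\rho(m,F)=\frac{\#F}{n^{|U(m)|}}$$
lies in $(0,1]$.

**Lemma 2.** *If $m$ is a context for a monotone formula $F$ of product depth at most $d$, then*
$$L(F)\ \ge\ \rho(m,F)\; n^{\lambda_d(U(m))}.$$

*Proof.* We use induction on $F$. Write $U=U(m)$ and $\rho=\rho(m,F)$.

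*Leaf.* Since $\deg F\le 1$, the monomial $m$ contains a variable for every edge except at most one. So all vertices of $U$ are pendant, and the single bag $U$ (no bag if $U=\emptyset$) has depth $0$. Thus $\lambda_d(U)\le|U|$. As $\rho=n^{-|U|}$, the right-hand side is at most $1$.

*Sum, $F=F_1+\dots+F_r$.* Nothing cancels, so $m$ is a context for every non-zero $F_i$. Add the inequalities for these $F_i$ and use $\#F\le\sum_i\#F_i$.

*Product, $F=F_1\cdots F_r$.* Choose a monomial $q_i$ of each $F_i$. Nothing cancels, so $mq_1\cdots q_r=x_\phi$ for some $\phi$, and $m_i=x_\phi/q_i$ is a context for $F_i$. Put $U_i=U(m_i)\subseteq U$ and $\rho_i=\rho(m_i,F_i)$.

If an edge $e$ meets $U_i$, then $x_{e,\phi}$ does not occur in $m_i$, so it occurs in $q_i$. It occurs only once in $x_\phi$, so no edge meets two of the $U_i$. In particular the $U_i$ are disjoint, because every vertex lies on an edge. Thus (1) applies with $S=U\setminus\bigcup_iU_i$.

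Dividing $\#F\le\prod_i\#F_i$ by $n^{|U|-|S|}=\prod_i n^{|U_i|}$ gives
$$\rho\,n^{|S|}\ \le\ \rho_1\cdots\rho_r\ \le\ \rho_j\qquad\text{for every }j.\tag{2}$$
Choose $j$ to maximise $\lambda_{d-1}(U_j)$. The formula $F_j$ has product depth at most $d-1$. By induction, (2) and (1),
$$L(F)\ \ge\ L(F_j)\ \ge\ \rho_j\,n^{\lambda_{d-1}(U_j)}\ \ge\ \rho\,n^{|S|+\lambda_{d-1}(U_j)}\ \ge\ \rho\,n^{\lambda_d(U)}.\qquad\blacksquare$$

Now let $F$ compute $P$ with product depth at most $\Delta$, and take $m=1$. Then $U=V$ and $\rho=1$, so $L(F)\ge n^{\lambda_\Delta(H)}$. Since $F$ is not a single leaf, its size is at least $L(F)$. This proves the lower bound.

## 4. The upper bound

Let $T$ be a baggy tree on $V$ of depth at most $\Delta$. As $H$ is connected and $|V|\ge3$, no two pendant vertices are adjacent. So we may split each leaf bag that consists of pendant vertices into singleton leaves with the same parent. This increases neither depth nor cost.

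Assign each edge to the lowest bag that it meets, and let $E_B$ be the set of edges assigned to the bag $B$. Define
$$F_B=\sum_{\phi|_B\,\in\,[n]^B}\ \ \prod_{e\in E_B}x_{e,\phi}\prod_{C\text{ child of }B}F_C ,$$
where the values of $\phi$ on the proper ancestors of $B$ are set by the enclosing sums. Each $x_{e,\phi}$ lies inside the sums for both ends of $e$. Each vertex is summed over at exactly one bag, and each edge is assigned to exactly one bag. By distributivity, $F_{\mathrm{root}}$ computes $P$.

Use one $\times$ gate for each summand, and omit it if there is only one factor. This is the case at every pendant leaf, so the product depth is at most $\Delta$.

Let $c_T(e)$ be the number of vertices in the union of the bags that meet $e$ and their ancestors. Written out in full, the formula has $n^{c_T(e)}$ leaves for the edge $e$. Hence
$$L(F_{\mathrm{root}})=\sum_{e\in E}n^{c_T(e)}\ \le\ |E|\,n^{\mathrm{cost}(T)}.\tag{3}$$
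Every gate has fan-in at least two, so the size is less than twice the number of leaves. Taking $T$ of cost $\lambda_\Delta(H)$ completes the proof of Theorem 1. $\blacksquare$

## 5. Two supplements

Neither of these is needed for Theorem 1.

### 5.1 Homomorphism polynomials

Let $\mathsf{Hom}_{H,N}=\sum_h\prod_{uv\in E}x_{\{h(u),h(v)\}}$, where $h$ ranges over the homomorphisms from $H$ to $K_N$. Reductions between $\mathsf{Hom}$ and $\mathsf{ColIso}$ appear in [KPR] and [BCCD]. The one below uses standard set-multilinearisation, as in [LST].

**Corollary 3** ([KN]). *For fixed $H$ and $\Delta\ge1$, the least size of a monotone formula of product depth at most $\Delta$ for $\mathsf{Hom}_{H,N}$ is $\Theta(N^{\lambda_\Delta(H)})$.*

*Proof.* For the upper bound, take the formula of Section 4 with $n=N$. Replace $x_{\{(u,a),(v,b)\}}$ by $x_{\{a,b\}}$ if $a\ne b$, and by $0$ otherwise.

For the lower bound, let $N\ge2|V|$ and $n=\lfloor N/|V|\rfloor$, and identify $V\times[n]$ with a subset of $[N]$. In the given formula, set to $0$ every variable that is not a variable of $P$. Then delete all subformulas that compute $0$, and call the result $F$. Its output is homogeneous and nothing cancels, so all its subformulas are homogeneous.

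For $A\subseteq E$, say that a monomial has *type $A$* if it is a product of one variable for each edge of $A$. The monomials of $F$ of type $E$ are exactly the $x_\phi$. Indeed, $x_\phi$ comes from the homomorphism $v\mapsto(v,\phi(v))$. Conversely, a monomial of $F$ of type $E$ involves a pair $(v,a)$ for every $v\in V$. It involves at most $|V|$ pairs in total, since it comes from a map defined on $V$. So it involves exactly one pair for each $v$, and equals some $x_\phi$.

For each subformula $G$ of degree $g$ and each $A\subseteq E$ of size $g$, we build a formula $G_A$ for the type-$A$ part of $G$.

- If $G$ is a leaf, then $G_A$ is $G$ or $0$.
- If $G=\sum_iG_i$, then $G_A=\sum_i(G_i)_A$.
- If $G=\prod_iG_i$ with $\deg G_i=g_i$, then $G_A=\sum\prod_i(G_i)_{A_i}$. The sum is over the $g!/\prod_i g_i!$ ordered partitions of $A$ with $|A_i|=g_i$.

By induction, $L(G_A)\le g!\,L(G)$, and the product depth does not increase. The formula $F_E$ has the same monomials as $P$. Lemma 2 with $m=1$ therefore gives $|E|!\,L(F)\ge n^{\lambda_\Delta(H)}$. $\blacksquare$

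### 5.2 The exact number of leaves

At a product gate, Lemma 2 counts the leaves of only one factor. Counting the leaves of all factors shows that the construction of Section 4 is exactly optimal.

**Theorem 4.** *For every $\Delta\ge1$ and $n\ge2$, the least number of leaves of a monotone formula of product depth at most $\Delta$ for $\mathsf{ColIso}_{H,n}$ is*
$$\min_T\ \sum_{e\in E}n^{c_T(e)},$$
*where $T$ ranges over the baggy trees on $V$ of depth at most $\Delta$.*

*Proof.* The upper bound is (3), since splitting pendant leaves increases no $c_T(e)$.

For the lower bound, define $c_T(e)$ in the same way for a baggy forest $T$ on any $U\subseteq V$. It is $0$ if $e$ misses $U$. Let $D(m)$ be the set of edges with no variable in $m$, and put
$$W_d(m)=\min_T\sum_{e\in D(m)}n^{c_T(e)},$$
where $T$ ranges over the baggy forests on $U(m)$ of depth at most $d$. Under the hypotheses of Lemma 2, and with the notation of its proof, we show by induction that
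$$L(F)\ge\rho\,W_d(m).$$
The theorem is the case $m=1$.

At a leaf, $|D(m)|\le1$, so the forest used in Lemma 2 gives $W_d(m)\le n^{|U|}=1/\rho$. The sum case is unchanged.

At a product, $D(m_i)$ is the set of edges with a variable in $q_i$. These sets partition $D(m)$, and an edge of $D(m_i)$ meets no $U_k$ with $k\ne i$. Take forests $T_i$ attaining the values $W_{d-1}(m_i)$, which are finite by induction. Join them as in (1) to form $T$. Then $c_T(e)\le|S|+c_{T_i}(e)$ for $e\in D(m_i)$, so
$$W_d(m)\le n^{|S|}\sum_iW_{d-1}(m_i).$$
By induction and (2),
$$L(F)=\sum_iL(F_i)\ \ge\ \sum_i\rho_i\,W_{d-1}(m_i)\ \ge\ \rho\,n^{|S|}\sum_iW_{d-1}(m_i)\ \ge\ \rho\,W_d(m).\qquad\blacksquare$$

For example, the triangle has $\lambda_\Delta=3$ for all $\Delta\ge1$. It needs exactly $3n^3$ leaves when $\Delta=1$, and exactly $2n^3+n^2$ leaves when $\Delta\ge2$.
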